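\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rc}{rc}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Sets}{\mathcal S}
\newcommand{\Trees}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title{The Nondeterministic Communication Complexity of the\\ Spanning Tree Polytope, to Within One Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khoshkhah and Theis gave a nondeterministic protocol of cost $2\log_2 n+\log_2\log_2 n+O(1)$ for the support of the slack matrix of the Spanning Tree polytope of $K_n$. Pelleriti and Pokutta recently proved that this is optimal up to the additive constant.

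We show that the constant lies between $-1-o(1)$ and $0$: the rectangle covering number is at least $(\frac12-o(1))\,n^2\log_2 n$ and at most $n^2\log_2 n$. We also determine the fractional rectangle covering number asymptotically. It is $(\frac12+o(1))\,n^2\ln n$.
\end{abstract}

\section{Introduction}

For $n\ge4$, let $P_n$ be the convex hull of the characteristic vectors of the trees on $[n]=\{1,\dots,n\}$. Edmonds~\cite{Edmonds} described $P_n$ by the equation $\sum_e x_e=n-1$ and the facet-defining inequalities
\begin{subequations}
\begin{align}
\sum_{e\subseteq S}x_e&\le |S|-1 &&\text{for } S\in\Sets:=\{S\subsetneq[n] : |S|\ge2\},\label{eq:cyc}\\
x_e&\ge0 &&\text{for } e\in\tbinom{[n]}2.\label{eq:nng}
\end{align}
\end{subequations}
The \emph{extension complexity} of a polytope is the least number of facets of a polytope that projects onto it. For $P_n$ it is $O(n^3)$, by the formulations of Wong~\cite{Wong} and Martin~\cite{Martin}.

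The basic combinatorial lower bound on extension complexity is due to Yannakakis~\cite{Yannakakis}; see also~\cite{FKPT}. Let $f_{P_n}$ take the value $1$ on a pair of a facet and a vertex if the vertex is not on the facet, and $0$ otherwise. A \emph{$1$-rectangle} is a product set on which $f_{P_n}$ is identically $1$. The \emph{rectangle covering number} $\rc(P_n)$ is the least number of $1$-rectangles that cover all $1$-inputs. It is at most the extension complexity, and $\log_2\rc(P_n)$ is the nondeterministic communication complexity of $f_{P_n}$. The \emph{fractional} covering number $\rc^*(P_n)$ is the least total weight of a nonnegative weighting of the $1$-rectangles that covers every $1$-input with weight at least~$1$.

Write $\Trees$ for the set of trees on $[n]$. The part of $f_{P_n}$ that belongs to the inequalities~\eqref{eq:cyc} is
\[
f_n\colon\Sets\times\Trees\to\{0,1\},\qquad f_n(S,T)=1\iff\text{the forest induced by $S$ in $T$ is disconnected.}
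\]

Weltge~\cite{Weltge} proved that $\rc^*(P_n)=O(n^{8/3}\log n)$. Khoshkhah and Theis~\cite{KT} then found a protocol of cost $2\log_2n+\log_2\log_2n+O(1)$, with $(2+o(1))\,n^2\log_2n$ certificates. Very recently, Pelleriti and Pokutta~\cite{PP} showed that $\rc(P_n)$ and $\rc^*(P_n)$ both have order $n^2\log n$. The explicit lower bound in their version of December~9 is $(\frac1{200}-o(1))\,n^2\log_2n$. A revised version proves a near-cubic lower bound on the extension complexity, and it also contains a fractional covering of weight $(1+o(1))\,n^2\ln n$.

The explicit bounds on $\rc(P_n)$ just quoted differ by a factor of $400$, which is more than eight bits. We reduce this to one bit.

\begin{theorem}\label{thm:main}
We have
\[
\tfrac12\,n^2\bigl(\log_2n-O(\log\log n)\bigr)\;\le\;\rc(P_n)\;\le\;n^2\log_2n .
\]
Hence the nondeterministic communication complexity of $f_{P_n}$ is $2\log_2n+\log_2\log_2n-\theta_n$, where $0\le\theta_n\le1+o(1)$.
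\end{theorem}

For the fractional covering number we obtain the exact leading constant.

\begin{theorem}\label{thm:frac}
We have $\rc^*(P_n)=\frac12\,n^2\bigl(\ln n+O(\log\log n)\bigr)$.
\end{theorem}

In particular, $\rc(P_n)\ge(\log_2e-o(1))\rc^*(P_n)$. So the lower bound in Theorem~\ref{thm:main} cannot be proved by weighting the inputs and bounding the weight of a rectangle, which is the method of~\cite{PP}. We do not determine the leading constant of $\rc(P_n)$ itself.

\paragraph{Plan of the paper.}
Section~\ref{sec:basics} fixes the terminology and gives the fractional covering. Section~\ref{sec:prot} describes the new protocol, and Section~\ref{sec:correct} verifies it. Section~\ref{sec:lower} derives both lower bounds from one lemma on the structure of $1$-rectangles, which is proved in Section~\ref{sec:anchor}. Section~\ref{sec:concl} discusses the remaining bit.

\section{Protocols and Coverings for the Spanning Tree Polytope}\label{sec:basics}

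In a nondeterministic protocol for $f_n$, Alice holds $S\in\Sets$, Bob holds $T\in\Trees$, and a Prover shows both of them a certificate. Each of the two accepts or rejects without consulting the other. The protocol is correct if $f_n(S,T)=1$ exactly when some certificate makes both accept. The inputs accepted under one certificate form a $1$-rectangle, so a correct protocol is the same thing as a covering.

\subsubsection*{Witnesses}
A node $t\notin\{u,v\}$ \emph{separates} $u$ and $v$ in $T$ if it lies on the path between them. We have $f_n(S,T)=1$ if and only if some $t\notin S$ separates two nodes $u,v\in S$. Following~\cite{KT}, we then call $(u,t,v)$ a \emph{witness}. The protocol of~\cite{KT} names $u$, $v$ and a set $D\subseteq[n]\setminus\{u,v\}$ of candidates for $t$. This gives the $1$-rectangle
\[
R(u,v,D):=\{S : u,v\in S,\ S\cap D=\emptyset\}\times\{T : \text{some node of $D$ separates $u$ and $v$ in $T$}\}.
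\]
Both of our upper bounds use rectangles of this form.

\subsubsection*{The Nonnegativity Rows}
Each inequality~\eqref{eq:nng} can be covered by one rectangle of its own. So a covering for $f_n$ yields one for $f_{P_n}$ with $\binom n2$ more rectangles. Conversely, a covering for $f_{P_n}$ restricts to one for $f_n$. The same holds for fractional coverings.

\subsubsection*{The Fractional Covering}
Let $H_m=1+\frac12+\dots+\frac1m$. The weights below are adapted from the revised version of~\cite{PP}, which uses ordered pairs. Passing to unordered pairs saves a factor of two.

\begin{lemma}\label{lem:fracupper}
$\rc^*(P_n)\le\binom n2(H_{n-2}+1)$.
\end{lemma}
\begin{proof}
For each pair $\{u,v\}$ and each nonempty $D\subseteq[n]\setminus\{u,v\}$, give $R(u,v,D)$ the weight $1/\bigl(|D|\binom{n-2}{|D|}\bigr)$. The total weight is $\binom n2H_{n-2}$.

Let $(u,t,v)$ be a witness for $(S,T)$, and order $[n]\setminus\{u,v\}$ uniformly at random. If $t\in D$, the weight of $R(u,v,D)$ is the probability that $D$ is the initial segment ending in $t$. Summing over all $D\ni t$ disjoint from $S$ gives the probability that $t$ precedes all of $S\setminus\{u,v\}$, which is $1/(|S|-1)$. The node $t$ separates at least $|S|-1$ pairs in $S$, so $(S,T)$ is covered with weight at least~$1$. Finally, add the nonnegativity rows.
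\end{proof}

\section{A Leaner Protocol}\label{sec:prot}

In~\cite{KT}, the sets $D$ are dyadic ranges on both sides of $u$ and of $v$. We use the branches of one fixed binary tree instead.

Let $\tau$ be a rooted binary tree with leaf set $[n]$, in which every subtree with $m\ge2$ leaves splits into subtrees with $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ leaves. A certificate consists of a pair $\{u,v\}\subseteq[n]$ and an interior vertex $y$ of the path from $u$ to $v$ in $\tau$. Let $D(u,v,y)$ be the set of elements of $[n]$ that lie in a component of $\tau-y$ containing neither $u$ nor $v$. Alice and Bob act as in Figure~\ref{fig:prot}.

\begin{figure}[ht]
\centering
\begin{tabular}{|l|}
\hline
\textbf{Alice}, holding $S$ and seeing $(\{u,v\},y)$:\\
\quad accept if $u,v\in S$ and $S\cap D(u,v,y)=\emptyset$; otherwise reject.\\
\hline
\textbf{Bob}, holding $T$ and seeing $(\{u,v\},y)$:\\
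\quad accept if the path from $u$ to $v$ in $T$ meets $D(u,v,y)$; otherwise reject.\\
\hline
\end{tabular}
\caption{The protocol for $f_n$.}\label{fig:prot}
\end{figure}

\begin{lemma}\label{lem:count}
The number of certificates is at most $n^2\log_2n-\binom n2$.
\end{lemma}
\begin{proof}
The number of certificates plus $\binom n2$ is the sum of the distances in $\tau$ over all pairs of leaves. An edge of $\tau$ with $m$ leaves below it contributes $m(n-m)$ to this sum. So the sum is $n\,g(n)-h(n)$, where $g(n)$ and $h(n)$ are the sums of $m$ and of $m^2$ over all edges.

We have $g(1)=h(1)=0$. For $n\ge2$, with $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$,
\[
g(n)=n+g(a)+g(b),\qquad h(n)=a^2+b^2+h(a)+h(b).
\]
From $\ln x\le x-1$ we get $a\log_2\frac{2a}n+b\log_2\frac{2b}n\le\frac{(a-b)^2}{n\ln2}\le1$. Induction now gives $g(n)\le n\log_2n+n-1$ and $h(n)\ge n^2-n$. Hence $n\,g(n)-h(n)\le n^2\log_2n$.
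\end{proof}

\section{Proof of Correctness}\label{sec:correct}

If Alice and Bob both accept, then the input lies in the $1$-rectangle $R(u,v,D(u,v,y))$, so $f_n(S,T)=1$. The converse rests on the same observation as the Triangle Lemma of~\cite{KT}: a node that separates one pair in $S$ separates many.

\begin{lemma}
If $f_n(S,T)=1$, then some certificate makes Alice and Bob both accept.
\end{lemma}
\begin{proof}
Choose $t\notin S$ such that $S$ meets at least two components of $T-t$. Let $\tau_S$ be the smallest subtree of $\tau$ containing $S$, and let $y$ be the vertex of $\tau_S$ closest to the leaf $t$. Then $y$ is not a leaf of $\tau_S$, and the edge from $y$ towards $t$ is not in $\tau_S$. So $\tau-y$ has three components. One contains $t$ and misses $S$. The other two split $S$ into nonempty sets $S'$ and $S''$.

If $t$ separated no $u\in S'$ from any $v\in S''$ in $T$, then all of $S$ would lie in one component of $T-t$. So there is a witness $(u,t,v)$ with $u\in S'$ and $v\in S''$. The set $D(u,v,y)$ contains $t$ and misses $S$, so both players accept $(\{u,v\},y)$.
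\end{proof}

With Lemma~\ref{lem:count} and the nonnegativity rows, this proves the upper bound in Theorem~\ref{thm:main}.

\section{The Lower Bound}\label{sec:lower}

From now on $n$ is large, all implied constants are absolute, and
\[
\ell=\lceil\ln n\rceil,\qquad \kappa=\ell^{-11},\qquad \beta=\ell^{-45},\qquad k=\ell^{50},\qquad \rho=\ell^{-100}.
\]
We choose a random family of inputs on which $f_n$ only asks whether $t\notin S$. We show that almost every rectangle used on these inputs has to name an element of $S$, which we call an anchor. Then we count the anchors in two ways.

\subsubsection*{The Random Inputs}
Our trees are modelled on the double brooms of~\cite{PP}, with additional hubs on one side. Choose \emph{special nodes} $v,c,z_0,\dots,z_\ell$ independently and uniformly from $[n]$, and let $\Sigma$ be their set. Independently of this, put every node of $[n]$ independently into exactly one of the following classes:
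\begin{itemize}[nosep]
\item $W$, with probability $\rho$;
\item $Y_1,\dots,Y_\ell$, with probability $\ell^{-2}$ each;
\item $X$ or $Y_0$, with probability $\xi:=\frac12(1-\rho-1/\ell)$ each.
\end{itemize}
Let $\omega$ denote the outcome of all these choices, and put $W'=W\setminus\Sigma$ and $X'=X\setminus\Sigma$. Finally, let $Z$ contain each node of $X'$ independently with probability $k/n$. The set $Z$ is \emph{not} part of $\omega$.

Call $\omega$ \emph{admissible} if the special nodes are distinct and $(1-1/\ell)\rho n\le|W'|\le2\rho n$. This holds with probability $1-O(1/\ell)$. For admissible $\omega$, define a forest $F$ on $[n]$ as follows:
\begin{itemize}[nosep]
\item $c$ is adjacent to every node of $W'\cup X'$;
\item for $0\le i\le\ell$, the node $z_i$ is adjacent to $v$ and to every node of $Y_i\setminus\Sigma$.
\end{itemize}
This forest has two components. For $t\in W'$ and $S\subseteq W'$, put
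\[
T_t:=F+\{t,v\}\in\Trees,\qquad \widehat S:=S\cup Z\cup\{v,c\}\in\Sets .
\]
The set $\widehat S\setminus\{v\}$ induces a star centred at $c$, and the only neighbour of $v$ in $T_t$ that can belong to $\widehat S$ is $t$. Therefore
\begin{equation}\label{eq:member}
f_n(\widehat S,T_t)=1\iff t\notin S .
\end{equation}
For a $1$-rectangle $R=\cA\times\cB$ of $f_n$, let $D_R:=\{t\in W' : T_t\in\cB\}$. This set depends on $\omega$ only.

\begin{lemma}[Anchor Lemma]\label{lem:anchor}
For every $1$-rectangle $R=\cA\times\cB$ there is a set $U_R\subseteq W'$ of \emph{anchors}, determined by $\omega$, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item $\Ex|U_R|\le(2+O(1/\ell))\,\rho/n$.
\item Let $S_1,S_2,\dots$ be at most $n$ subsets of $W'$, determined by $\omega$. Call $R$ \emph{stray} if $\omega$ is admissible, $D_R\ne\emptyset$, and for some $j$ we have $\widehat S_j\in\cA$ and $S_j\cap U_R=\emptyset$. Then $R$ is stray with probability $O(\ell^{94}/n^2)$.
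\end{enumerate}
\end{lemma}

\subsubsection*{Counting the Anchors}
We deduce the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:frac}. Take an optimal covering of $f_n$, fractional or integral, with weights $\lambda_R$. Its total weight $\Lambda$ is at most $n^2\log_2n$.

For admissible $\omega$, let $N=|W'|$. We define a chain $W'=S_N\supset S_{N-1}\supset\dots\supset S_1$ with $|S_j|=j$. Given $S_j$, put
\[
d_j(u):=\sum\bigl\{\lambda_R : u\in U_R,\ D_R\cap S_j\ne\emptyset\bigr\}\quad(u\in S_j),\qquad \Phi_j:=\sum_{u\in S_j}d_j(u).
\]
For $j\ge2$, let $t_j$ be the smallest node of $S_j$ that maximizes $d_j$, and put $S_{j-1}=S_j\setminus\{t_j\}$. The chain depends on $\omega$ only. Note that $d_{j-1}(u)\le d_j(u)$ for all $u\in S_{j-1}$.

Let $\sigma$ be the total weight of the rectangles that are stray for this chain. By Lemma~\ref{lem:anchor}(ii), $\Ex\sigma=O(\ell^{95})$. So with probability $1-O(1/\ell)$, the outcome $\omega$ is admissible and $\sigma\le\ell^{96}$. Fix such $\omega$ and $Z$.

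For $2\le j\le N$, say that $R$ is \emph{used at step $j$} if it contains the $1$-input $(\widehat S_{j-1},T_{t_j})$. In that case $t_j\in D_R$, and $D_R\cap S_{j-1}=\emptyset$ by~\eqref{eq:member}. Thus $j$ is the least index with $D_R\cap S_j\neq\emptyset$, and no rectangle is used at two steps. Let $\sigma_j$ be the minimum of $1$ and the weight of the stray rectangles used at step $j$. Then $\sum_j\sigma_j\le\sigma$.

A rectangle used at step $j$ that is not stray has an anchor $u\in S_{j-1}$. It contributes to $d_j(u)$ but not to $d_{j-1}(u)$. Hence
\begin{equation}\label{eq:drop}
\sum_{u\in S_{j-1}}\bigl(d_j(u)-d_{j-1}(u)\bigr)\ge1-\sigma_j .
\end{equation}

\emph{Fractional coverings.} Since $d_j(t_j)\ge\Phi_j/j$, inequality~\eqref{eq:drop} gives
\[
\frac{\Phi_j}j\ge\frac{\Phi_{j-1}}{j-1}+\frac{1-\sigma_j}{j-1}.
\]
Summing over $j$, and using $0\le\sigma_j\le1$, we get
\begin{equation}\label{eq:fracPhi}
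\Phi_N/N\ge H_{N-1}-H_{\lceil\sigma\rceil}\ge\ln n-O(\log\ell).
\end{equation}

\emph{Integral coverings.} Now $\sigma$, the $\sigma_j$ and all $d_j(u)$ are integers. As in Kraft's inequality~\cite{Kraft}, consider
\[
\Psi_j:=\sum_{u\in S_j}2^{-d_j(u)} .
\]
The term of $t_j$ is a smallest one, so $\Psi_{j-1}\ge(1-1/j)\Psi_j$ for every $j\ge2$. If $\sigma_j=0$, then by~\eqref{eq:drop} some $u\in S_{j-1}$ has $d_{j-1}(u)\le d_j(u)-1$. Its term grows by at least $2^{-d_j(u)}\ge2^{-d_j(t_j)}$, so in this case $\Psi_{j-1}\ge\Psi_j$. At most $\sigma$ steps have $\sigma_j=1$, and $\Psi_1\le1$. Therefore
\[
\Psi_N\le\prod_{j=2}^{\sigma+1}\frac j{j-1}=\sigma+1 .
\]
By convexity, $\Psi_N\ge N2^{-\Phi_N/N}$, and so
\begin{equation}\label{eq:intPhi}
\Phi_N/N\ge\log_2\frac N{\sigma+1}\ge\log_2n-O(\log\ell).
\end{equation}

In both cases $\Phi_N\le\sum_R\lambda_R|U_R|$ and $N\ge(1-1/\ell)\rho n$. Let $L=\ln n$ in the fractional case and $L=\log_2n$ in the integral case. Taking expectations and using Lemma~\ref{lem:anchor}(i) with~\eqref{eq:fracPhi} or~\eqref{eq:intPhi}, we obtain
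\[
\Lambda\cdot\bigl(2+O(1/\ell)\bigr)\frac\rho n\;\ge\;\bigl(1-O(1/\ell)\bigr)\,\rho n\,\bigl(L-O(\log\ell)\bigr).
\]
Thus $\Lambda\ge\frac12n^2(L-O(\log\log n))$. Together with the upper bounds, this proves both theorems, subject to the Anchor Lemma.

\section{Proof of the Anchor Lemma}\label{sec:anchor}

A \emph{$p$-random} set contains each element of the ground set independently with probability $p$. We write $Q_p$ for a $p$-random subset of $[n]$. It can be coupled so as to contain the union of $m$ independent copies of $Q_{p/m}$. A family of sets is \emph{increasing} if it is closed under taking supersets. A probability is \emph{negligible} if it is smaller than every fixed power of $1/n$ for large $n$.

\subsubsection*{Kernels}
We use the theorem of Park and Pham in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{ParkPham}}]\label{thm:KK}
There is an absolute constant $K$ with the following property. Let $\cF$ be an increasing family on a ground set of at most $n$ elements, and let $0<Kp\log_2n\le1$. Then either there is a family $\cG$ with $\sum_{I\in\cG}p^{|I|}\le\frac12$ such that every member of $\cF$ contains a member of $\cG$, or a $(Kp\log_2n)$-random set belongs to $\cF$ with probability at least $\frac12$.
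\end{theorem}

The next lemma is a variant of the approximation of set families by robust sunflowers or spread families; compare~\cite{ALWZ,KZ}.

\begin{lemma}\label{lem:kernel}
Every increasing family $\cF\subseteq2^{[n]}$ has a family $\cG$ of \emph{kernels} such that:
\begin{enumerate}[label=(\alph*),nosep]
\item every member of $\cF$ contains a kernel;
\item $\sum_{I\in\cG}\kappa^{|I|}\le1$, so at most $\kappa^{-j}$ kernels have size at most $j$;
\item $\Pr[I\cup Q_{\ell^{-7}}\notin\cF]\le2^{-\ell^2}$ for every $I\in\cG$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the families satisfying (a), take one that minimizes $\sum_I\kappa^{|I|}$. Comparison with $\{\emptyset\}$ gives (b). For $I\in\cG$, apply Theorem~\ref{thm:KK} with $p=\kappa$ to $\{J\subseteq[n]\setminus I : I\cup J\in\cF\}$. In the first alternative we could replace $I$ by sets $I\cup J$ of at most half its total weight, contrary to minimality. As $K\kappa\log_2n\le\ell^{-9}$, it follows that $\Pr[I\cup Q_{\ell^{-9}}\in\cF]\ge\frac12$. Taking $\ell^2$ independent copies gives (c).
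\end{proof}

Fix the $1$-rectangle $R=\cA\times\cB$. For $z\in[n]$, let
\[
\cF_z:=\{B\subseteq[n] : \text{some $A\in\cA$ satisfies } z\in A\subseteq B\cup\{z\}\}.
\]
This family is increasing, and whether $B\in\cF_z$ does not depend on whether $z\in B$. Say that $z$ \emph{absorbs} a set $I$ if $\Pr[I\cup Q_{\ell^{-6}}\in\cF_z]\ge\frac12$. Define
\[
g_B(z):=\Pr[B\cup Q_{\ell^{-7}}\notin\cF_z],\qquad \cK:=\Bigl\{B\subseteq[n] : \sum_{z\in[n]}g_B(z)\le\beta n/4\Bigr\}.
\]
The family $\cK$ is increasing too. Let $\cG$ be a family of kernels for $\cK$, and let $\cG_z$ be one for $\cF_z$. We discard the members of $\cG_z$ that contain $z$; property (a) survives this. By (c), the node $z$ absorbs every member of $\cG_z$. Moreover,
\begin{equation}\label{eq:most}
\text{every $I\in\cG$ is absorbed by all but at most $\beta n$ nodes.}
\end{equation}
Indeed, $Q_{\ell^{-6}}$ contains two independent copies of $Q_{\ell^{-7}}$, so (c) gives
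\[
\sum_z\Pr[I\cup Q_{\ell^{-6}}\notin\cF_z]\le\Ex\sum_zg_{I\cup Q_{\ell^{-7}}}(z)\le\beta n/4+n2^{-\ell^2}\le\beta n/2 .
\]
None of these families depends on $\omega$ or $Z$.

\subsubsection*{Padding}
The purpose of the random set $Z$ is to force the rows of $R$ that we use into $\cK$.

\begin{lemma}\label{lem:pad}
Let $S\subseteq W'$ be determined by $\omega$. The probability that $\omega$ is admissible and $\widehat S\in\cA\setminus\cK$ is $O(n^{-5})$.
\end{lemma}
\begin{proof}
Call $\omega$ \emph{regular} if $|X'|\ge n/3$ and
\[
\sum_{z\in X'}g_B(z)\ge\beta n/20\qquad\text{for all $B\notin\cK$ with $|B|\le3\rho n$.}
\]
Given the special nodes and one such $B$, the sum has independent terms in $[0,1]$ and mean at least $\xi(\beta n/4-|\Sigma|)\ge\beta n/10$. By Hoeffding's inequality, it is too small with probability at most $\exp(-\beta^2n/200)$. There are $\exp(O(\ell^{-99}n))$ sets $B$, while $\beta^2=\ell^{-90}$. So $\omega$ is regular except with negligible probability.

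Fix an admissible regular $\omega$, and put $B=S\cup\{v,c\}$ and $x=|X'|$. Except with negligible probability, $k/4\le|Z|\le2k$, and given its size the set $Z$ is uniform. So fix $m$ in this range, and let $\cZ$ be the family of $m$-subsets $Z_0\subseteq X'$ with $B\cup Z_0\in\cA\setminus\cK$. It suffices to show that $|\cZ|<n^{-5}\binom xm$. Suppose otherwise.

We first pass to a spread subfamily, as in~\cite{ALWZ}. Let $J\subseteq X'$ be maximal such that at least $n^{-|J|/2}|\cZ|$ members of $\cZ$ contain $J$. At most a fraction $(m/x)^{|J|}\le n^{-3|J|/4}$ of all $m$-sets contain $J$, so $|J|\le20$. Put $m'=m-|J|$ and $\cZ'=\{Z_0\setminus J : J\subseteq Z_0\in\cZ\}$. Then $|\cZ'|\ge n^{-15}\binom x{m'}$. By maximality, every set $J'$ is contained in at most $n^{-|J'|/2}|\cZ'|$ members of $\cZ'$.

Let $q=\ell^{-7}$. Let $M$ be the number of members of $\cZ'$ contained in $Q_q$, and let $V$ be their union. Then $\Ex M=q^{m'}|\cZ'|$. For independent uniform $Z_1,Z_2\in\cZ'$,
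\[
\frac{\Ex M^2}{(\Ex M)^2}=\Ex\,q^{-|Z_1\cap Z_2|}\le\Ex\sum_{J'\subseteq Z_1}(q\sqrt n)^{-|J'|}=\Bigl(1+\frac1{q\sqrt n}\Bigr)^{m'}=1+O(n^{-1/3}).
\]
By Chebyshev's inequality, $M\ge\frac12\Ex M$ with probability $1-O(n^{-1/3})$. In that event,
\[
(|V|/x)^{m'}\ge\binom{|V|}{m'}\Big/\binom x{m'}\ge M\Big/\binom x{m'}\ge\tfrac12n^{-15}q^{m'} .
\]
Hence $\Ex|V|\ge qx\,(1-O(\ell/k))$.

If $z\in V$, then $z\in Q_q$ and $B\cup J\cup Q_q\in\cF_z$. These two events are independent, so
\[
\Ex|V|\le q\sum_{z\in X'}\bigl(1-g_{B\cup J}(z)\bigr).
\]
It follows that $\sum_{z\in X'}g_{B\cup J}(z)=O(\ell n/k)<\beta n/20$. As $|B\cup J|\le3\rho n$, regularity gives $B\cup J\in\cK$. But $\cK$ is increasing and some member of $\cZ$ contains $J$, which is a contradiction.
\end{proof}

\subsubsection*{The Anchors and Their Number}
Let $E$ be the set of two-element members of $\cG$. We view $E$ as a graph; it has at most $\kappa^{-2}$ edges. A node $u\in W'$ is an anchor of $R$ if at least one of the following holds.
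\begin{enumerate}[label=(A\arabic*),nosep]
\item $\{u,v\}\in E$, and no edge of $E$ lies inside $(X\cup\{u\})\setminus\{v\}$ or inside $Y_0\cup\{v\}$.
\item $\{u,v\}\in E$, and some edge of $E$ meets $\{c,z_0,\dots,z_\ell\}$ or fails to be absorbed by one of $c$ and $z_0$.
\item $u,v\in I\subseteq W\cup\{v\}$ for some $I\in\cG$ with $|I|\ge3$.
\item $u,v\in I\cup I'\subseteq W\cup\{v\}$ for some $I'\in\cG_c$ and some $I\in\cG$ that is not absorbed by $c$.
\end{enumerate}
These conditions do not involve $Z$. The main term comes from (A1), and the following fact supplies its constant.

\begin{lemma}\label{lem:colour}
A uniformly random $2$-colouring of a graph with $e\ge1$ edges is proper with probability at most $1/(2e)$.
\end{lemma}
\begin{proof}
Let $r$ be the dimension over $\mathbb F_2$ of the span of the incidence vectors of the edges. A colouring is proper if and only if, as a linear functional, it equals $1$ on all these vectors. If such a functional exists, then the probability in question is $2^{-r}$. Also, the vectors then lie in an affine hyperplane of their span, so $e\le2^{r-1}$.
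\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}(i)]
Call the partition into classes \emph{proper} if no edge of $E$ lies inside $X$ or inside $Y_0$. Let $(a,b)$ be an ordered pair with $\{a,b\}\in E$. Given $v=a$ and $b\in W$, condition (A1) for $u=b$ depends only on the classes of the nodes other than $a$ and $b$. Its probability is $\Pr[\text{proper}\mid a\in Y_0,\ b\in X]$. So the expected number of anchors of type (A1) is at most
\[
\frac\rho{n\xi^2}\sum_{(a,b)}\Pr[\text{proper},\ a\in Y_0,\ b\in X]=\frac\rho{n\xi^2}\,\Ex\bigl[e\cdot\mathbf 1_{\text{proper}}\bigr],
\]
where $e$ is the number of edges of $E$ inside $X\cup Y_0$. Given $X\cup Y_0$, its split into $X$ and $Y_0$ is uniform. By Lemma~\ref{lem:colour}, the last expectation is at most $\frac12$. So type (A1) contributes at most $\rho/(2\xi^2n)=(2+O(1/\ell))\rho/n$.

By~\eqref{eq:most}, type (A2) contributes at most
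\[
2\kappa^{-2}\cdot\frac\rho n\cdot\kappa^{-2}\Bigl(\frac{2(\ell+2)}n+2\beta\Bigr)=O(\beta\kappa^{-4}\rho/n).
\]
Type (A3) contributes at most $\sum_{j\ge3}\kappa^{-j}j^2\rho^{j-1}/n=O(\kappa^{-3}\rho^2/n)$.

For type (A4), fix $j=|I\cup I'|\ge2$. By~\eqref{eq:most} and Lemma~\ref{lem:kernel}(b), there are at most $\kappa^{-j}\cdot\beta n\cdot\kappa^{-j}$ possible triples $(I,c,I')$. Each occurs with probability at most $\frac1n\cdot\frac jn\cdot\rho^{j-1}$ and yields at most $j$ anchors. The sum over $j$ is $O(\beta\kappa^{-4}\rho/n)$.

Since $\beta\kappa^{-4}=1/\ell$ and $\kappa^{-3}\rho\le1/\ell$, part (i) follows.
\end{proof}

\subsubsection*{Stray Rectangles Are Rare}
Call a set $I$ \emph{relevant} if $|I|\le2$, or if $I\in\cG\cup\cG_c$ and $I\subseteq W\cup Z$. Consider the following bad events, each of which includes the condition that $\omega$ is admissible.
\begin{enumerate}[label=(B\arabic*),nosep]
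\item $\widehat S_j\in\cA\setminus\cK$ for some $j$.
\item For one of the pairs $(z,Y)=(c,X),(z_0,Y_0),\dots,(z_\ell,Y_\ell)$, the node $z$ absorbs a relevant set $I$ with $I\cup(Y\setminus\Sigma)\notin\cF_z$.
\item One of $\emptyset$ and $\{v\}$ belongs to $\cG$ and is absorbed by none of $z_1,\dots,z_\ell$.
\item For some $I\in\cG$ and $I'\in\cG_c$, the set $J=I\cup I'$ satisfies $v\in J\subseteq W\cup Z\cup\{v,c\}$ and meets $Z\cup\{c\}$.
\end{enumerate}

\begin{lemma}\label{lem:bad}
The probability that a bad event occurs is $O(\ell^{94}/n^2)$.
\end{lemma}
\begin{proof}
Event (B1) has probability $O(n^{-4})$ by Lemma~\ref{lem:pad}. Event (B3) has probability at most $2\beta^\ell$ by~\eqref{eq:most}, and this is negligible.

For the other two events we use the following. Given the special nodes, different nodes are placed independently. Each lies in $Z$ with probability at most $k/n$, and in $W\cup Z$ with probability at most $2\rho\le\kappa$.

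For (B2), fix the special nodes, a pair $(z,Y)$ and a set $I$ absorbed by $z$. Split $Y$ uniformly at random into $\ell+4$ parts. Each part is $p$-random with $p\ge\ell^{-4}$, so its union with $I$ lies outside $\cF_z$ with probability at most $2^{-\ell^2}$. As $|\Sigma|\le\ell+3$, one of the parts misses $\Sigma$. Hence
\[
\Pr[I\cup(Y\setminus\Sigma)\notin\cF_z]\le(\ell+4)2^{-\ell^2}.
\]
This event depends only on $Y\setminus I$, so it is independent of the event $I\subseteq W\cup Z$. By Lemma~\ref{lem:kernel}(b), the expected number of relevant sets is at most $n^2+2$. So (B2) has negligible probability.

For (B4), fix $j=|J|\ge2$. Suppose first that $c\notin I$, so that $c\notin J$. For each value of $c$ there are at most $\kappa^{-2j}$ pairs $(I,I')$. Each satisfies the condition with probability at most $\frac jn\cdot\frac{jk}n\cdot(2\rho)^{j-2}$. Suppose next that $c\in I$. There are at most $j\kappa^{-2j}$ such triples $(I,c,I')$, and each occurs with probability at most $\frac1n\cdot\frac jn\cdot(2\rho)^{j-2}$. In total, (B4) has probability at most
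\[
\frac{2k}{n^2}\sum_{j\ge2}j^2\kappa^{-2j}(2\rho)^{j-2}=O(k\kappa^{-4}/n^2)=O(\ell^{94}/n^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}(ii)]
Suppose that $\omega$ is admissible, no bad event occurs, $D_R\ne\emptyset$, and $\widehat S\in\cA$ for some $S=S_j$. By Lemma~\ref{lem:bad}, it suffices to find an anchor in $S$.

Since $D_R\ne\emptyset$, some tree in $\cB$ contains $F$. So no member of $\cA$ is connected in $F$. Write $\Gamma(z)$ for the set consisting of $z$ and its neighbours in $F$. We claim that
\begin{equation}\label{eq:star}
\text{no node $z\in\{c,z_0,\dots,z_\ell\}$ absorbs a relevant subset of $\Gamma(z)$.}
\end{equation}
Otherwise, since (B2) does not occur, some $A\in\cA$ would satisfy $z\in A\subseteq\Gamma(z)$. Such a set is connected in $F$.

As (B1) does not occur, $\widehat S\in\cK$, so $\widehat S$ contains some $I\in\cG$. Also $\widehat S\in\cF_c$, so $\widehat S$ contains some $I'\in\cG_c$. If $v\notin I'$, then $I'\subseteq S\cup Z$ is a relevant subset of $\Gamma(c)$ absorbed by $c$, contrary to~\eqref{eq:star}. Hence $v\in I'$. As (B4) does not occur, $I\cup I'\subseteq S\cup\{v\}$.

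The node $v$ lies in every $\Gamma(z_i)$, and (B3) does not occur. So~\eqref{eq:star} excludes $I\subseteq\{v\}$. Choose $u\in I\setminus\{v\}$; then $u\in S$. We check that $u$ is an anchor.
\begin{itemize}[nosep]
\item If $v\notin I$, then $I$ is a relevant subset of $\Gamma(c)$. So $c$ does not absorb $I$, and (A4) holds.
\item If $v\in I$ and $|I|\ge3$, then (A3) holds.
\item If $I=\{u,v\}$ and (A2) fails, then every edge of $E$ misses $\Sigma\setminus\{v\}$ and is absorbed by both $c$ and $z_0$. An edge inside $(X\cup\{u\})\setminus\{v\}$ would lie in $\Gamma(c)$, and an edge inside $Y_0\cup\{v\}$ would lie in $\Gamma(z_0)$. Both are excluded by~\eqref{eq:star}, so (A1) holds.\qedhere
\end{itemize}
\end{proof}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:frac} are now complete.

\section{Conclusions}\label{sec:concl}

The fractional covering number of the Spanning Tree polytope is now known asymptotically, and the covering number is known up to a factor of $2+o(1)$. We have not been able to decide whether $\theta_n\to0$, that is, whether $\rc(P_n)=(1+o(1))\,n^2\log_2n$. The inputs of Section~\ref{sec:lower} cut off a single node from the rest of the row. For protocols of the known kind, using all cuts gives more.

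\begin{remark}
A covering of $f_n$ by rectangles of the form $R(u,v,D)$ has at least $n(n-1)(H_{n-1}-1)$ members.

To see this, let $S\in\Sets$ and $t\notin S$. Call $R(u,v,D)$ \emph{active} if $u,v\in S$, $t\in D$ and $D\cap S=\emptyset$. For every split of $S$ into two nonempty parts, there is a tree in which the parts span subtrees joined through $t$. So the pairs $\{u,v\}$ of the active rectangles form a connected graph on $S$, and at least $|S|-1$ rectangles are active.

Order $[n]$ at random. For $2\le j\le n-1$, let $S$ consist of the first $j$ nodes and let $t$ be the next one. A fixed rectangle is then active with probability $\pi_j\binom j2/\binom n2$. Here $\pi_j$ is the probability that, in a random order of $[n]\setminus\{u,v\}$, the first element of $D$ has position $j-1$. Since $\sum_j\pi_j\le1$, the covering has at least $\sum_{j=2}^{n-1}(j-1)\binom n2/\binom j2=n(n-1)(H_{n-1}-1)$ members.
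\end{remark}

Thus no protocol of this kind improves on ours by more than $\log_2\log_2e+o(1)\approx0.53$ bits. It remains open whether the same holds for arbitrary rectangles.

\end{document}
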